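\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ $\Box$\medskip}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\mgot}{\mathfrak{m}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\sgot}{\mathfrak{s}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\zgot}{\mathfrak{z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Nbar}{\overline{\mathcal{N}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CW}{\mathfrak{t}^*_{\geq 0}}
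\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Distances from admissible orbits\\ to complex coadjoint orbits.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $K$ be a compact connected Lie group, and let $G$ be its complexification. Their Lie algebras are denoted by $\kgot$ and $\ggot$.
The irreducible representations of $K$ are indexed by the regular admissible coadjoint orbits.
Paradan and Vergne \cite{PV} found that these orbits keep a definite distance from the singular ones.
If $\Ocal$ is regular admissible and $\Pcal=K\mu$ is an orbit in $\kgot^*$ with stabilizer $H=K_\mu$, then
\begin{equation}\label{eq:PV}
\dist(\Ocal,\Pcal)\geq \|\rho^H\|,
\end{equation}
where $\rho^H$ is the half sum of the positive roots of $H$.
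Equality holds exactly when $\Ocal=K(\mu+\rho^H)$, and $\Pcal$ is then called an ancestor of $\Ocal$.
This ``magical inequality'' is a basic tool in their work on equivariant indices of Dirac operators \cite{PV2}.

Inequality (\ref{eq:PV}) measures the distance from $\Ocal$ to the part of a Dixmier sheet which lies in $\kgot^*$.
The sheet itself is a subvariety of $\ggot^*$. It contains nilpotent elements, and semi-simple elements which do not commute with their adjoint. Moreover the sheets which are not of Dixmier type do not meet $\kgot^*$ at all.
In this article we extend the inequality and its equality case to all coadjoint orbits of $G$, and we find the best constant for every sheet.

We extend an invariant scalar product on $\kgot^*$ to a Hermitian product on $\ggot^*$.
Let $\Qcal\subset\ggot^*$ be a coadjoint orbit of $G$. It contains a point with Jordan decomposition $\mu+N$, where $\mu$ lies in the complexified Cartan subalgebra of $K$. We attach to $\Qcal$ the following data.

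$\bullet$ The stabilizer $H$ of $\mu$ in $K$, and the nilpotent orbit $\Ncal=H_\C N$.

$\bullet$ The generic stabilizer $M$ of the compact group $H$ acting on $\Ncal$.

$\bullet$ The shift $s(\Qcal)=K(\mu+\rho^H)$, and the number $\delta(\Qcal)\geq 0$ defined by
$$\delta(\Qcal)^2=\frac12\left(\|\rho^H\|^2+\|\rho^M\|^2\right).$$
When $\Qcal$ is semi-simple, we have $M=H$ and $\delta(\Qcal)=\|\rho^H\|$.

Our main result is the following inequality (Corollary \ref{coro:main}).

\begin{theo}\label{theo:intro1}
For any regular admissible orbit $\Ocal$ of $K$ and any coadjoint orbit $\Qcal$ of $G$,
$$
\dist(\Ocal,\Qcal)^2\ \geq\ \delta(\Qcal)^2+\frac12\dist(\Ocal,s(\Qcal))^2 .
$$
\end{theo}

The factor $\frac12$ cannot be increased. The term $\delta(\Qcal)^2$ is optimal for every pair $(H,\Ncal)$, and the extremal orbits are again described by ancestors (Theorem \ref{theo:equality}).

\begin{theo}\label{theo:intro2}
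The distance between $\Ocal$ and $\Qcal$ is equal to $\delta(\Qcal)$ if and only if the semi-simple orbit $G\mu$ contains an ancestor of $\Ocal$. For every pair $(H,\Ncal)$ this happens for some $\Qcal$, with $\Ocal=K\rho^K$.
\end{theo}

For Dixmier sheets, the passage from $\kgot^*$ to $\ggot^*$ changes neither the constant nor the extremal points (Theorem \ref{theo:Dixmier}).

\begin{theo}\label{theo:intro3}
Let $S\subset\ggot^*$ be the complex Dixmier sheet attached to $H$. Every point of $\overline S$ is at distance at least $\|\rho^H\|$ from $\Ocal$. The points at distance $\|\rho^H\|$ lie in $\kgot^*$, and they are the points of the ancestors of $\Ocal$ in $S$.
\end{theo}

This contains Theorems 1.1 and 1.2 of \cite{PV}. It cannot be reduced to them by a nearest point argument, since $\Ocal$ may be strictly closer to $S$ than to $S\cap\kgot^*$ (Example \ref{exa:U6}).

For complex orbits, the closest earlier result that we know is due to Kahan \cite{Ka}: the $\ell^2$-distance between the spectra of a Hermitian matrix $A$ and of an arbitrary matrix $X$ is at most $\sqrt2\,\|A-X\|$. Together with (\ref{eq:PV}), it gives only $\dist(\Ocal,\Qcal)\geq \|\rho^H\|/\sqrt2$. For $K=U(n)$, Theorem \ref{theo:intro1} sharpens Kahan's inequality by a term depending on the gaps of $A$ and on the Jordan form of $X$ (Corollary \ref{coro:matrix}). The very special case $H=U(m)\times U(1)^{n-m}$ of the lower bound in Theorem \ref{theo:intro3} follows from the Eckart--Young theorem. Distances to matrices with prescribed multiplicities are otherwise mostly studied by optimization methods; see \cite{LSS} and its references.

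The proof of (\ref{eq:PV}) takes place in a Cartan subalgebra, and no such reduction is available here. Like Kahan, we start from a triangular form. We then use two further ingredients. The first is a shifted form of Kostant's convexity theorem (Theorem \ref{theo:convex}). It comes from the product formula for the character of highest weight $n\rho^K$, which Nadimpalli and Pattanayak \cite{NP} used in the same way to restrict this representation to the fixed points of a diagram automorphism; see also \cite{CKM}. The second is the determination of the real part of the points of a nilpotent orbit closure which are nearest to $\rho^K$ (Theorem \ref{theo:nilpotent}).

\begin{center}
\bf Notations
\end{center}

\begin{itemize}
\item We fix a $G$-invariant complex bilinear form $(\cdot,\cdot)$ on $\ggot$, positive definite on $i\kgot$. It identifies $\ggot^*$ with $\ggot$, and $\kgot^*$ with $i\kgot$. Adjoint actions are written $gX$, and stabilizers $K_X$, $\kgot_X$, $\ggot_X$.

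\item $X\mapsto X^*$ is the conjugation of $\ggot$ with respect to $i\kgot$. Thus $[X,Y]^*=[Y^*,X^*]$. We set $\|X\|^2=(X,X^*)$, so that $\ad X^*$ is the adjoint of $\ad X$. We also set
$$\Phi(X)=X+X^*\in\kgot^*.$$

\item $T$ is a maximal torus of $K$, with Weyl group $W$ and weight lattice $\Lambda\subset\tgot^*=i\tgot$. A root vector $E_\alpha$ satisfies $[\xi,E_\alpha]=(\alpha,\xi)E_\alpha$ for $\xi\in\tgot^*$. We fix positive roots $\Delta^+$, with half sum $\rho^K$ and closed chamber $\CW$.

\item For a relatively open face $\sigma$ of $\CW$, $K_\sigma$ is the stabilizer of its points. The positive roots of $K_\sigma$ are taken in $\Delta^+$. The orthogonal projection of $\rho^K$ on their span is $\rho^{K_\sigma}$, and $\rho^K-\rho^{K_\sigma}\in\sigma$.

\item The regular admissible orbits are the orbits $K\lambda$ with $\lambda\in\rho^K+(\Lambda\cap\CW)$. More generally, $K\lambda$ is called very regular if $\lambda\in\rho^K+\CW$. The letter $\Ocal$ always denotes a very regular orbit, and $o(\kgot)=K\rho^K$.
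\end{itemize}

\section{Complex coadjoint orbits and sheets}

Let $A\subset K$ be a closed connected subgroup, and $(e_j)$ an orthonormal basis of its Lie algebra $\agot$. The Freudenthal--de Vries formula, in the form given in \cite{Ko}, reads
$$24\,\|\rho^A\|^2=\sum_{j,k}\|[e_j,e_k]\|^2 .$$
Hence
\begin{equation}\label{eq:monotone}
A\subset A'\quad\Longrightarrow\quad \|\rho^A\|\leq\|\rho^{A'}\|,
\end{equation}
and the inequality is strict if $T\subset A\neq A'$.

Any coadjoint orbit of $G$ can be written $\Qcal=G(\mu+N)$, with $\mu\in\tgot_\C$ and $N\in[\ggot_\mu,\ggot_\mu]$ nilpotent. The group $H=K_\mu$ is the centralizer of a torus, and $G_\mu=H_\C$. Let $\Ncal=H_\C N$. The triple $(\mu,H,\Ncal)$ is determined by $\Qcal$ up to conjugation by $K$. We call $(H,\Ncal)$ the type of $\Qcal$, and we may always assume that $H=K_\sigma$ for some face $\sigma$.

The union $J(H,\Ncal)$ of the orbits of type $(H,\Ncal)$ is called a Jordan class. A sheet is an irreducible component of the union of the orbits of a given dimension. Every sheet contains a unique dense Jordan class, and the Dixmier sheets are those for which $\Ncal=\{0\}$; see \cite{BK}. The Dixmier sheets considered in \cite{PV} correspond to the sets $J(H,\{0\})\cap\kgot^*$.

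The compact group $H$ acts on the connected manifold $\Ncal$. By the principal orbit theorem, the stabilizers of the points of a dense open subset of $\Ncal$ are conjugate. We denote by $M$ the identity component of one of them, and by $\mgot$ its Lie algebra.

\begin{defi}
We define $\delta(H,\Ncal)\geq 0$ by
$$\delta(H,\Ncal)^2=\tfrac12\left(\|\rho^H\|^2+\|\rho^M\|^2\right).$$
For an orbit $\Qcal$ of type $(H,\Ncal)$, we set $\delta(\Qcal)=\delta(H,\Ncal)$ and $s(\Qcal)=K(\mu+\rho^H)$.
\end{defi}

If $\mu\in\kgot^*$, then $s(\Qcal)$ is the shift $s(K\mu)$ of \cite{PV}, and $K\mu$ is an ancestor of $\Ocal$ when $s(K\mu)=\Ocal$. The ancestors of a regular admissible orbit are admissible and have the same spin quantization \cite[Section 5]{PV}, but we will not need this.

\begin{lem}\label{lem:generic}
The stabilizer in $H$ of any $N\in\Nbar$ contains a conjugate of $M$. In particular $\|\rho^{H_{\Phi(N)}}\|\geq\|\rho^M\|$.
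\end{lem}

\begin{proof}
The set of points of $\Nbar$ fixed by some conjugate of $M$ is dense, and it is closed since $H$ is compact. As $H_N\subset H_{\Phi(N)}$, the last assertion follows from (\ref{eq:monotone}).
\end{proof}

\begin{exam}\label{exa:Um}
Let $H=U(m)$ with $\|X\|^2=\operatorname{Tr}(XX^*)$, so that $\|\rho^H\|^2=(m^3-m)/12$. Let $\Ncal$ be a nilpotent orbit with $g$ Jordan blocks, and let $e=\max(2g-m,0)$. Then
$$\|\rho^M\|^2=(e^3-e)/12 .$$
Indeed, for $N\in\Ncal$ the space $\ker N\cap\ker N^*$ has dimension at least $e$, and its unitary group fixes $N$. This gives the lower bound. On the other hand, by the closure order on nilpotent orbits \cite{CM}, $\Nbar$ contains all square zero matrices of rank $p=\min(m-g,\lfloor m/2\rfloor)$. We can choose such a matrix $N$ so that $\Phi(N)$ has $2p$ simple non zero eigenvalues. Either $m-2p=e$, or $e=0$ and $m-2p\leq 1$. So Lemma \ref{lem:generic} gives the upper bound.
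\end{exam}

Let $H=K_\sigma$. We write $\zgot$ for the center of $\hgot$, and $\sgot=[\hgot,\hgot]$. Let $\Delta_H^+$ be the set of positive roots of $H$, and let $\ugot$ be the sum of the root spaces for $\alpha\in\Delta^+\setminus\Delta_H^+$. Any $\xi\in\kgot^*$ has an orthogonal decomposition
$$
\xi=\xi_\zgot+\xi_\sgot+\xi_\ugot+\xi_\ugot^*,\qquad \xi_\zgot\in i\zgot,\quad \xi_\sgot\in i\sgot,\quad \xi_\ugot\in\ugot .
$$

\begin{lem}\label{lem:Schur}
If $\Qcal$ is attached to $(\mu,H,\Ncal)$, then
$$\overline\Qcal\subset K(\mu+\Nbar+\ugot),\qquad \overline{J(H,\Ncal)}\subset K(\zgot_\C+\Nbar+\ugot).$$
\end{lem}

\begin{proof}
The sets $\mu+\Nbar+\ugot$ and $\zgot_\C+\Nbar+\ugot$ are closed, and stable under the parabolic subgroup $P$ with Lie algebra $\hgot_\C\oplus\ugot$. As $G=KP$ and $K$ is compact, their $K$-saturations are closed and $G$-stable.
\end{proof}

\begin{lem}\label{lem:identity}
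Let $\xi\in\kgot^*$. For any nilpotent $N\in\ggot$,
\begin{equation}\label{eq:nil}
2\|\xi-N\|^2=\|\xi\|^2+\|\xi-\Phi(N)\|^2 .
\end{equation}
If $Y=\mu+N+V$ with $\mu\in\zgot_\C$, $N\in\sgot_\C$ nilpotent and $V\in\ugot$, then
\begin{equation}\label{eq:identity}
2\|\xi-Y\|^2=\|\xi-\mu\|^2+\|\xi_\sgot-\Phi(N)\|^2+\|\xi_\zgot-\mu\|^2+2\|\xi_\ugot-V\|^2 .
\end{equation}
\end{lem}

\begin{proof}
A nilpotent element $N$ belongs to $[\ggot,N]$, so $(N,N)=0$ and $\|\Phi(N)\|^2=2\|N\|^2$. This gives (\ref{eq:nil}). For (\ref{eq:identity}), we apply (\ref{eq:nil}) to $\xi_\sgot$ and compare the two orthogonal sums
\begin{align*}
\|\xi-Y\|^2&=\|\xi_\zgot-\mu\|^2+\|\xi_\sgot-N\|^2+\|\xi_\ugot-V\|^2+\|\xi_\ugot\|^2,\\
\|\xi-\mu\|^2&=\|\xi_\zgot-\mu\|^2+\|\xi_\sgot\|^2+2\|\xi_\ugot\|^2 .
\end{align*}
\end{proof}

In (\ref{eq:identity}), the term $\|\xi-\mu\|^2$ is controlled by (\ref{eq:PV}), but the term $\|\xi_\sgot-\Phi(N)\|^2$ can vanish. We have to show that the first term grows when the second one decreases. This is the object of the next section.

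\section{Projections of very regular orbits}

We keep $H=K_\sigma$, with Weyl group $W_H$. For $\zeta\in i\sgot$, let $\zeta^+\in\tgot^*$ be the $H$-dominant point of the orbit $H\zeta$. For $\xi\in\kgot^*$, we set
$$\tau(\xi)=\xi_\sgot^+-\rho^H .$$
This is a continuous function of $\xi$.

\begin{theo}\label{theo:convex}
Let $\lambda\in\rho^K+\CW$ and $\xi\in K\lambda$. For every $w\in W_H$,
$$\xi_\zgot+\tau(\xi)+w\rho^H\ \in\ \conv(W\lambda).$$
\end{theo}

For $w=1$ this follows from Kostant's convexity theorem, and holds for any $\lambda$. It is for the other elements $w$ that we need $\lambda$ to be very regular.

Let $V^K_\nu$, $V^H_\nu$ denote the irreducible representations with {\bf highest weight} $\nu$. We will use the following theorem of Heckman and Guillemin--Sternberg (see \cite{He}, \cite[Theorem 7.6]{Sj} and the introduction of \cite{BS}).

\medskip

{\it Let $\lambda\in\CW$ be rational. Then $\{\xi_\zgot+\xi_\sgot^+,\ \xi\in K\lambda\}$ is a rational convex polytope. If $\nu$ is a rational point of this polytope, then $V^H_{n\nu}$ occurs in $V^K_{n\lambda}$ for all sufficiently divisible $n>0$.}

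\medskip

We also need an elementary lemma.

\begin{lem}\label{lem:dominant}
Let $\Pi\subset\tgot^*$ be convex and $W_H$-invariant, and let $x,y\in\tgot^*$ be $H$-dominant. If $x-wy\in\Pi$ for some $w\in W_H$, then $x-y\in\Pi$.
\end{lem}

\begin{proof}
Among the $y'\in W_Hy$ with $x-y'\in\Pi$, choose one for which $(y',\rho^H)$ is maximal. Suppose that $(\alpha,y')<0$ for some $\alpha\in\Delta_H^+$. As $(\alpha,x)\geq0$, the point $x-s_\alpha y'$ lies on the segment joining $x-y'$ to $s_\alpha(x-y')$, so it is in $\Pi$. Since $(s_\alpha y',\rho^H)>(y',\rho^H)$, this is a contradiction. Hence $y'=y$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:convex}.}
By continuity we may assume that $\lambda=\rho^K+c$, with $c\in\CW$ rational. Consider the polytope
$$
\Pi=\conv(Wc)+\sum_{\alpha\in\Delta^+\setminus\Delta_H^+}\left[-\tfrac12,\tfrac12\right]\alpha .
$$
It is $W_H$-invariant, since $W_H$ permutes the roots which are not roots of $H$. Let us first show that
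\begin{equation}\label{eq:zonotope}
\xi_\zgot+\tau(\xi)\in\Pi .
\end{equation}
By the theorem just quoted, we may assume that $\nu=\xi_\zgot+\xi_\sgot^+$ is rational. Choose an even $n>0$ such that $nc\in\Lambda$ and $V^H_{n\nu}$ occurs in $V^K_{n\lambda}$. Then $V^H_{n\nu}$ occurs in $V^K_{n\rho^K}\otimes V^K_{nc}$.

Write $\chi_\zeta$ for the character of $V^K_\zeta$, and $A(\zeta)=\sum_{w\in W_H}\epsilon(w)e^{w\zeta}$. The Weyl character and denominator formulas give
$$
\chi_{n\rho^K}=\prod_{\alpha\in\Delta^+}\frac{e^{(n+1)\alpha/2}-e^{-(n+1)\alpha/2}}{e^{\alpha/2}-e^{-\alpha/2}} .
$$
Separating the roots of $H$ from the others, we obtain
$$
A(\rho^H)\,\chi_{n\rho^K}\,\chi_{nc}=A\big((n+1)\rho^H\big)\ \chi_{nc}\prod_{\alpha\in\Delta^+\setminus\Delta_H^+}\ \sum_{|j|\leq n/2}e^{j\alpha}.
$$
On the left, the coefficient of $e^{n\nu+\rho^H}$ is the multiplicity of $V^H_{n\nu}$ in the tensor product, so it is not zero. On the right, all exponents lie in $(n+1)W_H\rho^H+n\Pi$. Thus $n\nu+\rho^H-(n+1)w\rho^H\in n\Pi$ for some $w\in W_H$. By Lemma \ref{lem:dominant}, $n\nu-n\rho^H\in n\Pi$. This is (\ref{eq:zonotope}).

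Now $w\rho^H=\frac12\sum_{\alpha\in\Delta_H^+}\pm\alpha$. So the point $\zeta=\xi_\zgot+\tau(\xi)+w\rho^H$ lies in $\conv(Wc)+\sum_{\alpha\in\Delta^+}[-\frac12,\frac12]\alpha$. Let $\beta\in\tgot^*$, and let $\beta'$ be its $W$-conjugate in $\CW$. Then
$$
(\zeta,\beta)\leq (c,\beta')+\frac12\sum_{\alpha\in\Delta^+}|(\alpha,\beta)|=(c+\rho^K,\beta')=\max_{v\in W}\,(v\lambda,\beta).
$$
As $\beta$ is arbitrary, $\zeta\in\conv(W\lambda)$. $\Box$

\begin{coro}\label{coro:tradeoff}
Let $\xi\in\Ocal$, $\mu\in\zgot_\C$ and $w\in W_H$. Then
\begin{equation}\label{eq:tradeoff}
\|\xi-\mu\|^2\ \geq\ \|\rho^H\|^2+\dist\big(\Ocal,K(\mu+\rho^H)\big)^2+2\big(\tau(\xi),w\rho^H\big).
\end{equation}
\end{coro}

\begin{proof}
Let $\Ocal=K\lambda$ with $\lambda\in\rho^K+\CW$, let $D=\dist(\Ocal,K(\mu+\rho^H))$, and let $\nu=\mu+w\rho^H\in K(\mu+\rho^H)$. Consider the affine function
$$\ell(\zeta)=\|\lambda\|^2+\|\nu\|^2-2\re(\zeta,\nu)$$
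on $\tgot^*$. On $W\lambda$ we have $\ell(\zeta)=\|\zeta-\nu\|^2\geq D^2$. Hence $\ell\geq D^2$ on $\conv(W\lambda)$. At the point given by Theorem \ref{theo:convex}, the value of $\ell$ is
$$
\|\xi\|^2+\|\mu\|^2-2\re(\xi_\zgot,\mu)-\|\rho^H\|^2-2(\tau(\xi),w\rho^H),
$$
and the first three terms add up to $\|\xi-\mu\|^2$.
\end{proof}

\begin{rem}
As $-\rho^H\in W_H\rho^H$, the last term of (\ref{eq:tradeoff}) is non negative for some $w$. So, for an orbit $\Pcal\subset\kgot^*$ with stabilizer $H$, we get
$$\dist(\Ocal,\Pcal)^2\geq\|\rho^H\|^2+\dist(\Ocal,s(\Pcal))^2 .$$
This already refines (\ref{eq:PV}).
\end{rem}

\section{The magical inequality for complex orbits}

\begin{theo}\label{theo:main}
Let $H=K_\sigma$, and let $\Ncal\subset\sgot_\C$ be a nilpotent orbit of $H_\C$. Let $\xi\in\Ocal$ and $Y=\mu+N+V$, with $\mu\in\zgot_\C$, $N\in\Nbar$ and $V\in\ugot$. Then
$$
\|\xi-Y\|^2\ \geq\ \delta(H,\Ncal)^2+\frac12\dist\big(\Ocal,K(\mu+\rho^H)\big)^2 .
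$$
\end{theo}

\begin{proof}
Write $\tau=\tau(\xi)$ and $D=\dist(\Ocal,K(\mu+\rho^H))$. Let $L$ be the stabilizer of $\Phi(N)^+$ in $H$. Its simple roots form a subset of those of $H$. Let $p$ be the orthogonal projection of $\tgot^*$ on the span of the roots of $L$. Then $p(\Phi(N)^+)=0$ and $p(\rho^H)=\rho^L$.

The distance between two orbits of $H$ in $i\sgot$ is the distance between their dominant points. Therefore
\begin{equation}\label{eq:first}
\begin{aligned}
\|\xi_\sgot-\Phi(N)\|^2&\geq\|\rho^H+\tau-\Phi(N)^+\|^2\geq\|\rho^L+p(\tau)\|^2\\
&=\|\rho^L\|^2+2(\tau,\rho^L)+\|p(\tau)\|^2 .
\end{aligned}
\end{equation}
The longest elements of $W_H$ and $W_L$ send $\rho^H$ to $-\rho^H$ and $\rho^H-2\rho^L$ respectively. The mean of these two vectors is $-\rho^L$. Taking the mean of the two corresponding inequalities (\ref{eq:tradeoff}), we get
\begin{equation}\label{eq:second}
\|\xi-\mu\|^2\geq\|\rho^H\|^2+D^2-2(\tau,\rho^L).
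\end{equation}
We insert (\ref{eq:first}) and (\ref{eq:second}) in (\ref{eq:identity}). The terms $2(\tau,\rho^L)$ cancel, and
\begin{equation}\label{eq:precise}
\begin{aligned}
2\|\xi-Y\|^2\geq\ &\|\rho^H\|^2+\|\rho^L\|^2+D^2\\
&+\|p(\tau)\|^2+\|\xi_\zgot-\mu\|^2+2\|\xi_\ugot-V\|^2 .
\end{aligned}
\end{equation}
Finally $\|\rho^L\|\geq\|\rho^M\|$ by Lemma \ref{lem:generic}.
\end{proof}

Since $\Ocal$ and the norm are $K$-invariant, Lemma \ref{lem:Schur} now gives Theorem \ref{theo:intro1}, for all very regular orbits.

\begin{coro}\label{coro:main}
For any coadjoint orbit $\Qcal$ of $G$,
$$\dist(\Ocal,\Qcal)^2\geq\delta(\Qcal)^2+\tfrac12\dist(\Ocal,s(\Qcal))^2 .$$
\end{coro}

\begin{exam}
Let $K=SU(2)$, let $\Qcal$ be the non zero nilpotent orbit, and let $\Ocal=K(n\rho^K)$. Here $\Phi(\overline\Qcal)=\kgot^*$, so (\ref{eq:nil}) gives $\dist(\Ocal,\Qcal)^2=\frac12n^2\|\rho^K\|^2$. On the other hand $\dist(\Ocal,s(\Qcal))=(n-1)\|\rho^K\|$. Letting $n\to\infty$, we see that the factor $\frac12$ is optimal.
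\end{exam}

We turn to Dixmier sheets, and prove Theorem \ref{theo:intro3}.

\begin{theo}\label{theo:Dixmier}
Let $S$ be the sheet containing $J(H,\{0\})$ as a dense subset. For $\xi\in\Ocal$ and $Y\in\overline S$, we have
$$\|\xi-Y\|\geq\|\rho^H\| .$$
Equality holds if and only if $Y\in\kgot^*$, the group $K_Y$ is conjugate to $H$, and $\xi\in Y+o(\kgot_Y)$. The orbit $KY$ is then an ancestor of $\Ocal$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:Schur} we may assume that $Y=\mu+V$, with $\mu\in\zgot_\C$ and $V\in\ugot$. In (\ref{eq:precise}) we then have $L=H$ and $p(\tau)=\tau$. The inequality follows.

Suppose that equality holds. Then $\tau=0$, $\mu=\xi_\zgot$ and $V=\xi_\ugot$. So $\xi-Y=\xi_\sgot+\xi_\ugot^*$, with $\xi_\sgot\in o(\hgot)$. As $\|\xi-Y\|=\|\rho^H\|$, we must have $\xi_\ugot=0$. Thus $Y=\mu\in\kgot^*$ and $\xi\in\mu+o(\hgot)$. The group $K_\mu$ contains $H$. The inequality, applied to the sheet attached to $K_\mu$, gives $\|\rho^{K_\mu}\|\leq\|\xi-\mu\|=\|\rho^H\|$. Hence $K_\mu=H$, by the strict form of (\ref{eq:monotone}). The converse is clear.
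\end{proof}

\begin{exam}\label{exa:U6}
Let $K=U(6)$, $H=U(3)\times U(3)$ and $\lambda_0=(1,0,0,0,0,-1)$. The set $\overline S\cap\kgot^*$ consists of the Hermitian matrices with spectrum $(a,a,a,b,b,b)$. Its squared distance to $\lambda_0$ is $4/3$. But $\overline S$ contains $\ugot$, hence all nilpotent matrices of rank one. One of them satisfies $\Phi(N)=\lambda_0$, and $\|\lambda_0-N\|^2=1$ by (\ref{eq:nil}). Both sets are cones. So, for large $n$, the regular admissible orbit of $\rho^K+n\lambda_0$ is strictly closer to $S$ than to $S\cap\kgot^*$.
\end{exam}

Let us write Corollary \ref{coro:main} for matrices, with the norm $\|X\|^2=\operatorname{Tr}(XX^*)$.

\begin{coro}\label{coro:matrix}
Let $A$ be a Hermitian matrix whose eigenvalues $a_1,\dots,a_n$ satisfy $a_j-a_{j+1}\geq t>0$, and let $X$ be any complex $n\times n$ matrix. For each eigenvalue $z$ of $X$, let $m_z$ and $g_z$ be its algebraic and geometric multiplicities, and let $e_z=\max(2g_z-m_z,0)$. Let $\nu_1,\dots,\nu_n$ be the numbers
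$$z+t\Big(\frac{m_z+1}{2}-j\Big),\qquad 1\leq j\leq m_z,$$
for all $z$, listed by decreasing real parts. Then
$$
2\|A-X\|^2\ \geq\ \sum_{j=1}^n|a_j-\nu_j|^2+\frac{t^2}{12}\sum_z\left(m_z^3-m_z+e_z^3-e_z\right).
$$
\end{coro}

\begin{proof}
We apply Corollary \ref{coro:main} to the orbits of $A/t$ and $X/t$. Here $H=\prod_zU(m_z)$, and $\|\rho^M\|$ is given by Example \ref{exa:Um}. The squared distance from the unitary orbit of $A$ to $\operatorname{diag}(\nu_j)$ is $\sum_j|a_j-\nu_j|^2$.
\end{proof}

Letting $t\to0$, we recover Kahan's inequality.

\section{Nilpotent orbits and ancestors}

It remains to show that the constant $\delta(H,\Ncal)$ is attained. The essential case is $H=K$.

\begin{theo}\label{theo:nilpotent}
Let $\Ncal$ be a nilpotent orbit of $G$, and let $M$ be the connected generic stabilizer of $K$ acting on $\Ncal$. Let $X$ be a point of $\Nbar$ nearest to $\rho^K$. Then
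$$\Phi(X)=\rho^K-\rho^{K_\sigma}$$
for a face $\sigma$ such that $[\kgot_\sigma,\kgot_\sigma]$ is conjugate to $[\mgot,\mgot]$. Consequently
$$\|\rho^K-X\|^2=\tfrac12\left(\|\rho^K\|^2+\|\rho^M\|^2\right).$$
\end{theo}

Thus $\Phi(\Nbar)$ always contains an ancestor of $o(\kgot)$. The set $\Phi(\Nbar)$ was related by Vergne \cite{Ve} to the highest weights of the ring of regular functions on the orbit. Our argument does not use this relation. It is a study of the minimum of the square of a moment map, in the spirit of Kirwan \cite{Ki}, with an additional step because $X$ may be a singular point of $\Nbar$.

Until the end of the proof, we write
$$\rho=\rho^K,\qquad \gamma=\Phi(X),\qquad \eta=\rho-\gamma .$$
By (\ref{eq:nil}) and $K$-invariance, the choice of $X$ means that
\begin{equation}\label{eq:min}
\|\xi-\Phi(Y)\|\geq\|\eta\|\qquad\text{for all }\xi\in o(\kgot),\ Y\in\Nbar .
\end{equation}

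\begin{lem}\label{lem:first}
We have $[\eta,X]=[\eta,X^*]=0$, $\gamma\in\CW$ and $(\eta,\gamma)=0$.
\end{lem}

\begin{proof}
Differentiating (\ref{eq:min}) along $GX$, we get $\re(\eta,[Z,X])=0$ for all $Z\in\ggot$. So $[\eta,X]=0$, and $[\eta,X^*]=0$ by taking adjoints. Then $\gamma$ commutes with $\rho=\eta+\gamma$, so $\gamma\in\tgot^*$. As $\gamma$ is a point of $W\gamma$ nearest to $\rho$, it is dominant. Finally $X\in[\ggot,X]$, so $(\eta,X)=0$ and $(\eta,\gamma)=0$.
\end{proof}

For $a\in\R$, let $\ggot(a)$ be the eigenspace of $\ad\eta$ with eigenvalue $a$. It is stable under $\ad X$, $\ad X^*$ and $\ad\rho$, and $\ggot(a)^*=\ggot(-a)$. Let $\ngot$ be the sum of the positive root spaces.

\begin{lem}\label{lem:second}
If $a>0$, then $[\ggot(a),X]\cap\ngot=\{0\}$.
\end{lem}

\begin{proof}
Suppose that $E=[Z',X]$ is a non zero element of $\ngot$, with $Z'\in\ggot(a)$. The operator $\ad\rho$ is positive definite on $\ggot(a)\cap\ngot$. So $E=[Z,\rho]$ for some $Z\in\ggot(a)\cap\ngot$, and $(Z^*,E)<0$. Let $R=Z-Z^*\in\kgot$. For real $t$, consider
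$$\xi_t=e^{tR}\rho\in o(\kgot),\qquad Y_t=e^{tZ'}X\in\Nbar .$$
Both $\xi_t$ and $\Phi(Y_t)$ have derivative $E+E^*$ at $t=0$. Hence $\xi_t-\Phi(Y_t)=\eta+r_t$, with $r_t=O(t^2)$.

As $Y_t-X\in\bigoplus_{b>0}\ggot(b)$, we have $(\eta,\Phi(Y_t)-\gamma)=0$. Moreover $(\eta,E+E^*)=0$ and $[\eta,R]=a(Z+Z^*)$. Therefore
$$
(\eta,r_t)=(\eta,\xi_t-\rho)=\frac{t^2}{2}\big([\eta,R],E+E^*\big)+O(t^3)=a\,t^2\,(Z^*,E)+O(t^3).
$$
So $\|\eta+r_t\|<\|\eta\|$ for small $t\neq0$. This contradicts (\ref{eq:min}).
\end{proof}

Let $\sigma$ be the face containing $\gamma$, and let $\Gamma=[K_\sigma,K_\sigma]$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item $\eta=\rho^{K_\sigma}$.
\item The group $\Gamma$ fixes $X$.
\item $[\ggot,X]=[\kgot,X]+[\ggot^\Gamma,X]$, where $\ggot^\Gamma$ is the space of $\Gamma$-fixed vectors.
\end{enumerate}
\end{lem}

\begin{proof}
For $a>0$, let $n_a^+$ and $n_a^-$ be the numbers of positive and of negative roots $\alpha$ with $(\alpha,\eta)=a$. Thus $\dim\ggot(a)=n_a^++n_a^-$. Let $A_a$ be the restriction of $\ad X$ to $\ggot(a)$. Its adjoint $A_a^*$ is the restriction of $\ad X^*$. By Lemma \ref{lem:second}, $A_a$ has rank at most $n_a^-$. So $\ker A_a$ and $\ker A_a^*$ have dimension at least $n_a^+$. Their intersection commutes with $\gamma$, and we obtain
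\begin{equation}\label{eq:dim}
n_a^+-n_a^-\ \leq\ \dim(\ker A_a\cap\ker A_a^*)\ \leq\ \dim(\ggot_\gamma\cap\ggot(a)).
\end{equation}
We multiply by $a$ and sum over $a>0$. The left hand side gives
$$\sum_{\alpha\in\Delta^+}(\alpha,\eta)=2(\rho,\eta)=2\|\eta\|^2,$$
by Lemma \ref{lem:first}. If $\alpha$ is a root of $K_\sigma$, then $(\alpha,\eta)=(\alpha,\rho)$. So the right hand side gives $2(\rho^{K_\sigma},\rho)=2\|\rho^{K_\sigma}\|^2$. Hence $\|\eta\|\leq\|\rho^{K_\sigma}\|$. But $\rho^{K_\sigma}$ is the orthogonal projection of $\eta=\rho-\gamma$ on the span of the roots of $K_\sigma$. This proves the first point, and shows that all the inequalities (\ref{eq:dim}) are equalities.

Equality on the right of (\ref{eq:dim}) means that the positive root vectors of $K_\sigma$ commute with $X$ and $X^*$. Taking adjoints, so do the negative ones. This proves the second point.

Equality on the left of (\ref{eq:dim}) forces $\ggot(a)=\ker A_a+\ker A_a^*$. So any $Z\in\ggot(a)$ can be written $Z_1+Z_2$, with $[Z_1,X]=0$ and $[Z_2^*,X]=0$. Then
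$$[Z,X]=[Z_2-Z_2^*,X],\qquad [Z^*,X]=[Z_1^*-Z_1,X].$$
Thus $[\ggot(b),X]\subset[\kgot,X]$ for all $b\neq0$. Consider the real representation of $\Gamma$ on $F=[\ggot,X]/[\kgot,X]$. The equivariant map $\ggot\to F$, $Z\mapsto[Z,X]$, is already surjective on $\ggot(0)$. So $i\eta$ acts by zero on $F$. Now $i\eta=i\rho^{K_\sigma}$ has a non zero component in each simple ideal of $[\kgot_\sigma,\kgot_\sigma]$. Hence $\Gamma$ acts trivially on $F$. Averaging over $\Gamma$, we see that $\ggot^\Gamma\to F$ is surjective. This is the third point.
\end{proof}

The orthogonal complement of $[\ggot,X]$ in $\ggot$ is $\ggot_{X^*}$. We consider the slice
$$\Sigma=\{v\in\ggot_{X^*}\ ;\ X+v\in\Nbar\}.$$
It is stable under $\Gamma$ and under $e^{t\eta}$, $t\in\R$, since these fix $X$ and $X^*$.

\begin{lem}\label{lem:slice}
There exists $\varepsilon>0$ such that $\Gamma$ fixes every $v\in\Sigma$ with $\|v\|<\varepsilon$.
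\end{lem}

\begin{proof}
Let $v_j\in\Sigma\setminus\{0\}$ be a sequence tending to $0$, such that $v_j/\|v_j\|$ has a limit $v$. We claim that $v\in\ggot(0)$. The element $Z=[v,\eta]^*$ commutes with $X$. So $X+e^{zZ}v_j\in\Nbar$ for all $z\in\C$, and (\ref{eq:min}) gives
$$2\big(\eta,\Phi(e^{zZ}v_j)\big)\leq\|\Phi(e^{zZ}v_j)\|^2 .$$
Dividing by $\|v_j\|$ and passing to the limit, we get $\re(\eta,e^{zZ}v)\leq0$ for all $z\in\C$. The entire function $z\mapsto(\eta,e^{zZ}v)$ is therefore constant. Its derivative at $0$ is $(\eta,[Z,v])=\|[v,\eta]\|^2$. The claim follows.

Suppose now that $\Sigma$ contains arbitrarily small elements $v$ outside $\ggot(0)$. Write $v=v'+v''$, with $v'\in\ggot(0)$ and $0\neq v''\in\bigoplus_{a\neq0}\ggot(a)$. The function $t\mapsto\|e^{t\eta}v''\|$ is continuous and unbounded on $\R$, and it is at most $\|v\|$ at $t=0$. Choose $t$ so that it is equal to $\|v\|$. Then $\tilde v=v'+e^{t\eta}v''$ is in $\Sigma$, we have $\|\tilde v\|\leq\sqrt2\,\|v\|$, and the distance from $\tilde v$ to $\ggot(0)$ is at least $\|\tilde v\|/\sqrt2$. A suitable sequence of such elements $\tilde v$ contradicts the claim.

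So there is $\varepsilon>0$ such that the set $\{v\in\Sigma\,;\,\|v\|<\varepsilon\}$ commutes with $\eta$. This set is $\Gamma$-stable, so it commutes with all the $\Gamma$-conjugates of $i\eta$. These span the Lie algebra of $\Gamma$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:nilpotent}.}
By Lemma \ref{lem:count}, $\Phi(X)=\rho-\rho^{K_\sigma}$. Consider the map
$$
\kgot\times\ggot^\Gamma\times\ggot_{X^*}\longrightarrow\ggot,\qquad (Z_1,Z_2,v)\longmapsto e^{Z_1}e^{Z_2}(X+v).
$$
By the third point of Lemma \ref{lem:count}, it is a submersion at the origin. Hence every $Y\in\Ncal$ close enough to $X$ is of the form $e^{Z_1}e^{Z_2}(X+v)$ with $\|v\|<\varepsilon$. As $\Ncal$ is $G$-stable, $v\in\Sigma$. By Lemma \ref{lem:slice}, $e^{Z_2}(X+v)$ is fixed by $\Gamma$. So $K_Y$ contains a conjugate of $\Gamma$.

The points with generic stabilizer are dense in $\Nbar$, so we may take $Y$ among them. Thus $M$ contains a conjugate of $\Gamma$. Conversely, by Lemma \ref{lem:generic}, a conjugate of $M$ is contained in $K_X\subset K_\sigma$. It follows that $[\mgot,\mgot]$ and $[\kgot_\sigma,\kgot_\sigma]$ are conjugate. In particular $\|\eta\|=\|\rho^M\|$, and the last formula of the theorem follows from (\ref{eq:nil}). $\Box$

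\medskip

We can now prove Theorem \ref{theo:intro2}, together with its version for sheets.

\begin{theo}\label{theo:equality}
Let $\Ocal$ be a very regular orbit, and let $(H,\Ncal)$ be a type.
\begin{itemize}
\item Let $\Qcal$ be attached to $(\mu,H,\Ncal)$. Then $\dist(\Ocal,\Qcal)=\delta(H,\Ncal)$ if and only if $\mu\in\kgot^*$ and $K\mu$ is an ancestor of $\Ocal$.

\item Let $S$ be the Jordan class $J(H,\Ncal)$, or a sheet in which this class is dense. Then $\dist(\Ocal,S)\geq\delta(H,\Ncal)$. Equality holds if and only if $\Ocal$ has an ancestor with stabilizer conjugate to $H$.

\item In particular $\dist(o(\kgot),S)=\delta(H,\Ncal)$.
\end{itemize}
\end{theo}

\begin{proof}
If $\dist(\Ocal,\Qcal)=\delta(H,\Ncal)$, Corollary \ref{coro:main} shows that the two compact orbits $s(\Qcal)$ and $\Ocal$ coincide. So $\mu+\rho^H\in\Ocal$, which means that $\mu\in\kgot^*$ and that $K\mu$ is an ancestor of $\Ocal$. Conversely, assume that $\mu+\rho^H\in\Ocal$. Theorem \ref{theo:nilpotent}, applied to the group $H$, gives $X\in\Nbar$ with $\|\rho^H-X\|=\delta(H,\Ncal)$. The point $\mu+X$ is in $\overline\Qcal$, at distance $\delta(H,\Ncal)$ from $\mu+\rho^H$. This proves the first point.

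The inequality of the second point follows from the same bound for each orbit of type $(H,\Ncal)$, by density. If $\Ocal$ has an ancestor with stabilizer $H$, equality holds by the first point. Conversely, if equality holds, the distance is attained at a point of $\overline S$. By Lemma \ref{lem:Schur} and Theorem \ref{theo:main}, there is $\mu\in\zgot_\C$ with $\mu+\rho^H\in\Ocal$. Then $\mu$ lies in the closure of $J(H,\{0\})$, at distance $\|\rho^H\|$ from $\mu+\rho^H$. By Theorem \ref{theo:Dixmier}, $K\mu$ is an ancestor of $\Ocal$ with stabilizer conjugate to $H$.

Finally, if $H=K_\sigma$, the orbit of $\rho^K-\rho^{K_\sigma}\in\sigma$ is an ancestor of $o(\kgot)$ with stabilizer $H$.
\end{proof}

\begin{exam}
Let $K=SU(3)$, with $\|\alpha\|^2=2$ for the roots, and let $H=S(U(2)\times U(1))$. There are six Jordan classes. By Example \ref{exa:Um}, their squared distances to $o(\kgot)$ are as follows.
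$$
\begin{array}{c|cccccc}
\text{type}&(T,0)&(H,\mathrm{reg})&(H,0)&(K,\mathrm{reg})&(K,\mathrm{min})&(K,0)\\ \hline
\delta^2&0&1/4&1/2&1&1&2
\end{array}
$$
The values $0$, $1/2$ and $2$ are those given by (\ref{eq:PV}) for the real points of the three sheets. The three other classes do not meet $\kgot^*$.
\end{exam}

\end{document}
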